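\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{Complex Blow-Up in Burgers' Equation at Characteristic Points:
an Arithmetic Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We determine all irreducible germs of holomorphic curves in $\C^2$ on which
a meromorphic solution of Burgers' equation can blow up. This removes the
noncharacteristic hypothesis from the theorem of Joshi and Petersen. In
particular, if $h\ne0$ is a zero of a Hermite polynomial, then every curve
$t=-x^2/(2h^2)+O(x^3)$ is a blow-up curve of exactly one solution. The formal
expansion of this solution has small divisors. We prove its convergence
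through a lower bound for Hermite polynomials at algebraic points, obtained
by adapting Siegel's transcendence method.

\medskip
\noindent AMS Numbers: 35Q53, 35A20, 35K05, 11J82, 33C45

\section{Introduction}
The Painlev\'e property of a partial differential equation concerns its
solutions near movable singularity manifolds, and is formulated for manifolds
that are noncharacteristic. A singularity manifold need not be
noncharacteristic everywhere, however. It becomes tangent to a characteristic
when poles of the solution collide. Here we find all irreducible germs of
curves in $\C^2$, with no assumption of smoothness or transversality, that
occur as blow-up curves of meromorphic solutions of Burgers' equation
\begin{equation}
u_t+uu_x=u_{xx}. \label{burgers}
\end{equation}

The characteristics of (\ref{burgers}) are the lines $t=\mathrm{const}$.
Near a noncharacteristic curve $x=\xi(t)$, the test of Weiss, Tabor and
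Carnevale \cite{wtc} produces a formal solution
\[
u=-\frac{2}{x-\xi(t)}+\xi'(t)+u_2(t)\,(x-\xi(t))+\cdots
\]
with arbitrary $\xi$ and $u_2$. Joshi and Petersen \cite{jp} proved that it
converges when these two functions are holomorphic. Convergence is also known
for the Korteweg--de Vries equation \cite{jp94,js} and, by Fuchsian methods,
for large classes of nonintegrable equations \cite{kl,ks,kob}. All these
results assume that the manifold is noncharacteristic. Domrin \cite{dom}
showed that local holomorphic solutions of many soliton equations continue
meromorphically to all $x$. That theorem allows characteristic points, but it
does not say which curves occur there.

For Burgers' equation, where pole collisions are observed in examples
\cite{gdm}, a necessary condition is known. The Cole--Hopf transformation
$u=-2\psi_x/\psi$ \cite{hopf,cole} turns poles of $u$ into zeros of a solution
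of the heat equation $\psi_t=\psi_{xx}$. Let $\He_n$ be the monic Hermite
polynomials for the weight $e^{-s^2/2}$, and let
\[
H_n(x,t)=\sum_{0\le k\le n/2}\frac{n!\,x^{n-2k}t^k}{k!\,(n-2k)!},
\qquad H_n(\tau s,-\tau^2/2)=\tau^n\He_n(s),
\]
be the heat polynomials. Near a zero, placed at the origin, a holomorphic
solution $\psi\not\equiv0$ is a constant multiple of a series
\begin{equation}
\psi=H_m+\sum_{n>m}c_nH_n. \label{series}
\end{equation}
It follows that each branch of its zero set is either noncharacteristic or of
the form $t=-x^2/(2h^2)+O(x^3)$ with $\He_m(h)=0$; see Pol\'a\v cik and
\v Sver\'ak \cite[Section 3]{ps} and Angenent and Fiedler \cite{af}.

The converse is a small divisor problem. If we require (\ref{series}) to
vanish on a given curve of this form, then $c_n$ is found from the earlier
coefficients after a division by $\He_n(h)$. Convergence means that
$c_n=O(C^n/\sqrt{n!})$, so one needs $|\He_n(h)|$ to be of size roughly
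$\sqrt{n!}$. But $\He_n(h)$ oscillates with $n$, and the zeros of the Hermite
polynomials are dense in the real line. By Baire's theorem, no positive lower
bound holds for generic real $h$. For $h=1$, which corresponds to a collision
of two poles, integrality gives only $|\He_n(1)|\ge1$ for $n>2$.

In Section 2 we overcome this difficulty and prove the following theorem. A
{\it solution} is a germ of a meromorphic function at the origin of $\C^2$
that satisfies (\ref{burgers}). It {\it blows up on} a curve if its polar set
contains that curve.

\begin{theorem}
Let $\cS$ be an irreducible germ of a holomorphic curve at the origin of
$\C^2$. There is a solution of Burgers' equation that blows up on $\cS$ if and
only if at least one of the following holds.
\begin{itemize}
\item[(a)] $\cS=\{x=\xi(t)\}$ with $\xi$ holomorphic.
\item[(b)] $\cS=\{t=\sigma(x)\}$ with $\sigma$ holomorphic and
\[
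\sigma(x)=-\frac{x^2}{2h^2}+O(x^3),
\]
where $h>0$ is a zero of $\He_m$ for some $m\ge2$.
\item[(c)] $\cS$ is a branch of an algebraic curve $t\,\Phi(x,t)=0$, where
\begin{equation}
\Phi(x,t)=\sum_{j=0}^m a_j\,t^{m-j}H_j(x,-t),\qquad
m\ge0,\quad a_j\in\C,\quad a_m=1. \label{Phi}
\end{equation}
\end{itemize}
In case (b) the solution is unique. It equals $-2\psi_x/\psi$ with $\psi$ of
the form (\ref{series}), and it extends meromorphically to
$\C\times\{|t|<t_0\}$ for some $t_0>0$.
\end{theorem}

\noindent The arithmetic behind case (b) is the following estimate.

\begin{theorem}
Let $h>0$ be algebraic, let $D=[\Q(h^2):\Q]$, and put $\gamma=1/(32D^2)$.
There is a constant $C$ such that, for all sufficiently large $n$,
\[
|\He_n(h)|\ge\sqrt{n!}\;\exp\bigl(-Cn^{1-\gamma}\log n\bigr).
\]
\end{theorem}

Note that case (a) is the one treated in \cite{jp}, where the names of $x$
and $t$ are interchanged. Case (c) comes from explicit rational solutions,
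such as $u=x/t$. The main assertion is existence in case (b), where all
Taylor coefficients of $\sigma$ beyond the second are free. Thus the solutions
in which $m\ge2$ poles collide at the origin are parametrized by one arbitrary
function instead of two: one tangent branch of the polar set can be prescribed,
and it determines the solution and all other branches. Note also that $\psi$
is real when $\sigma$ is real. Hence the necessary condition of \cite{ps} is
also sufficient for a germ of a real analytic arc to be a nodal line of an
analytic solution of the heat equation.

Expansions in similarity variables at a characteristic boundary point go back
to Kondrat'ev \cite{kon}, and the influence of the curvature on regularity
there was also studied by Kohn and Nirenberg \cite{kn}. Those works concern
asymptotics and finite smoothness. Our proof of Theorem 2 follows the method
of Siegel and Shidlovskii for $E$-functions \cite{siegel,shid}. That method is
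normally applied to a fixed transcendental function. We apply it to a
polynomial of large degree, using an auxiliary function of slightly smaller
degree, so all estimates must be uniform in the degree. To show that very
small divisors are rare, we use the three-point argument of Jarn\'{\i}k
\cite{jar} for lattice points on convex curves.

\section{Proof of the Theorems}
In this section we reduce case (b) to a recursion, state five lemmas, and
deduce the theorems from them. The lemmas are proved in the subsections that
follow.

We call a holomorphic solution of the heat equation {\it caloric}. Give $x$
weight one and $t$ weight two. The weighted homogeneous parts of a caloric
germ are caloric and are determined by their values at $t=0$. So the germ is
$\sum c_nH_n$, where $\psi(x,0)=\sum c_nx^n$. We use two further known facts.

First, a caloric function on a product of a disc and a domain $\Omega$ extends
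to $\C\times\Omega$. Indeed, by Cauchy's estimates the series
\begin{equation}
\psi(x,t)=\sum_{k\ge0}\left(\frac{(x-x_0)^{2k}}{(2k)!}\,\partial_t^k\psi(x_0,t)
+\frac{(x-x_0)^{2k+1}}{(2k+1)!}\,\partial_t^k\psi_x(x_0,t)\right) \label{ext}
\end{equation}
converges for all $x$.

Second, Schur \cite{schur1,schur2} proved that for $k\ge1$ the polynomials
$\He_{2k}(s)$ and $\He_{2k+1}(s)/s$, regarded as polynomials of degree $k$ in
$s^2$, are irreducible over $\Q$ (see also \cite{ls}). Consecutive Hermite
polynomials have no common zero. Therefore
\begin{equation}
h\ne0,\quad \He_m(h)=0\quad\Longrightarrow\quad
\He_n(h)\ne0\ \text{ for all }n\ne m. \label{schur}
\end{equation}

Now let $\cS$ be as in case (b). We first transform it into a parabola. By the
Weierstrass preparation theorem, $\cS$ has an equation
\[
(x-b(t))^2=-2h^2t\,\ell(t),\qquad b(0)=0,\quad \ell(0)=1,
\]
with $b$ and $\ell$ holomorphic. Define local coordinates $(X,T)$ by
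\[
T=t\exp\int_0^t\Bigl(\frac1{\ell(v)}-1\Bigr)\frac{dv}{v},\qquad
X=\frac{x-b(t)}{\rho(t)},\qquad \rho=(T')^{-1/2},
\]
where $\rho(0)=1$ and primes denote $d/dt$. Since $T'=T/(t\ell)$, the curve
becomes $X^2=-2h^2T$. The heat equation becomes
$\psi_T=\psi_{XX}-2g_X\psi_X$, where $g=-\rho\,(b'X/2+\rho'X^2/4)$. Putting
$\psi=e^g\varphi$, we arrive at the problem
\begin{equation}
\varphi_T=\varphi_{XX}+W\varphi,\qquad
\varphi=0\ \text{ on }X^2=-2h^2T, \label{dirichlet}
\end{equation}
where $W=g_{XX}-g_X^2-g_T$ is holomorphic near the origin.

Set $X=\tau s$ and $T=-\tau^2/2$. Let $\cP_n$ be the space of polynomials in
$s$ of degree at most $n$ with the parity of $n$. Formal power series in
$(X,T)$ are exactly the series $\sum\tau^nP_n(s)$ with $P_n\in\cP_n$. Write
\[
W=\sum_{j\ge0}\tau^jW_j(s),\qquad
\varphi=\sum_{n\ge m}\tau^nP_n(s),\qquad P_m=\He_m.
\]
With $\mathcal L=-\partial_s^2+s\partial_s$, problem (\ref{dirichlet}) reads
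\begin{equation}
(\mathcal L-n)P_n=\sum_{j=0}^{n-2-m}W_jP_{n-2-j},\qquad P_n(\pm h)=0.
\label{rec}
\end{equation}
The right side lies in $\cP_{n-2}$. Since $\mathcal L\,\He_k=k\,\He_k$, the
operator $\mathcal L-n$ maps $\cP_n$ onto $\cP_{n-2}$ with kernel
$\C\,\He_n$. By (\ref{schur}), the recursion (\ref{rec}) therefore determines
a unique $P_n\in\cP_n$ for each $n>m$.

With Dirichlet conditions, $\mathcal L$ is self-adjoint in
$L^2([-h,h],e^{-s^2/2}ds)$, whose norm we denote by $\|\cdot\|$. Its
eigenvalues $\lambda_1<\lambda_2<\cdots$ are simple, so each eigenfunction is
even or odd. Let $\delta_n$ be the distance from $n$ to the set of eigenvalues
whose eigenfunctions have the parity of $n$. These are the small divisors. A
solution of $\mathcal Lf=nf$ with the parity of $n$ is a multiple of $\He_n$,
so (\ref{schur}) gives $\delta_n>0$ for $n>m$. Expansion in eigenfunctions
yields
\begin{equation}
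\|P_n\|\le\delta_n^{-1}\,\|(\mathcal L-n)P_n\|\qquad(n>m). \label{resolvent}
\end{equation}

For the arithmetic estimates, write $n=2\nu+\varepsilon$ with
$\varepsilon\in\{0,1\}$, put $c=\varepsilon+\frac12$, and define
\[
y(z)=\sum_{k=0}^{\nu}\binom{\nu}{k}\frac{(-z)^k}{(c)_k},\qquad
Y_n(s)=s^{\varepsilon}y(s^2/2),
\]
where $(c)_k=c(c+1)\cdots(c+k-1)$. Then $\He_n=\pm(n-1)!!\,Y_n$ for even $n$,
and $\He_n=\pm n!!\,Y_n$ for odd $n$. With $\theta=z\,d/dz$, the polynomial $y$
satisfies Kummer's equation
\begin{equation}
\theta^2y=(z+1-c)\,\theta y-\nu zy. \label{kummer}
\end{equation}
Let $\Theta$ be the derivation of $\C(z)[U,V]$ that extends $\theta$ by
\[
\Theta U=V,\qquad \Theta V=(z+1-c)V-\nu zU.
\]
Then $\theta\bigl(Q(z,w,\theta w)\bigr)=(\Theta Q)(z,w,\theta w)$ for every
solution $w$ of (\ref{kummer}).

Finally, suppose that $\lambda\ge1$, that $\mathcal LY=\lambda Y$, and that
$(Y(0),Y'(0))$ is $(1,0)$ or $(0,1)$. This applies to $Y=Y_n$ with $\lambda=n$.
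The derivative of $\lambda Y^2+Y'^2$ is $2sY'^2$, and hence
\begin{equation}
1\le\lambda Y(s)^2+Y'(s)^2\le\lambda e^{s^2}\qquad(s\ge0). \label{energy}
\end{equation}

We can now state the lemmas. The first is a standard form of the Cole--Hopf
transformation. The second shows that the solutions it misses come from Appell
transforms of caloric polynomials.

\begin{lemma}
The solutions that do not blow up on $\{t=0\}$ are exactly the functions
$-2\psi_x/\psi$, where $\psi$ is a nonzero caloric germ. The polar set of such
a solution is the zero set of $\psi$.
\end{lemma}

\begin{lemma}
The solutions that blow up on $\{t=0\}$ are exactly the functions
\[
u=\frac{x-a}{t}-2\,\frac{\Phi_x(x-a,t)}{\Phi(x-a,t)},
\]
where $a\in\C$ and $\Phi$ has the form (\ref{Phi}).
\end{lemma}

\begin{lemma}
Let $d\ge1$ and $1\le K\le\nu$. Let $Q\in\C[z,U,V]$ be nonzero, homogeneous of
degree $d$ in $(U,V)$, and of degree less than $K$ in $z$. Suppose that
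$Q(z,y,\theta y)=O(z^M)$ at $z=0$. Then for each $\zeta\ne0$ there is an
integer $l$ such that
\[
0\le l\le(d+1)(K+d)-M,\qquad(\Theta^lQ)(\zeta,0,1)\ne0.
\]
\end{lemma}

\begin{lemma}
Let $h$ and $\gamma$ be as in Theorem 2. There is a constant $C$ such that
$|Y_n(h)|\ge\exp(-Cn^{1-\gamma}\log n)$ for all sufficiently large $n$.
\end{lemma}

\begin{lemma}
Let $h>0$ be a zero of $\He_m$. For every $\kappa>0$,
\[
\prod_{n=m+1}^{N}\max\{1,\kappa/\delta_n\}=e^{o(N)}\qquad(N\to\infty).
\]
\end{lemma}

Lemma 3 is used to prove Lemma 4, which bounds each small divisor. Lemma 5
bounds their combined effect, and is what the recursion requires.

\medskip
\noindent{\bf Proof of Theorem 2:} We have $((n-1)!!)^2\ge n!/n$ for even
$n\ge2$, and $(n!!)^2\ge n!$ for odd $n$. So the theorem follows from Lemma 4.
\done

\medskip
\noindent{\bf Proof of Theorem 1:} {\it Necessity.} Let $u$ blow up on $\cS$.
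Suppose first that $u$ blows up on $\{t=0\}$, and apply Lemma 2. Since
$\Phi(x,0)=x^m$, the polar germ of $u$ is $\{t=0\}$ if $a\ne0$ and
$\{t\Phi=0\}$ if $a=0$. Thus (c) holds.

Otherwise Lemma 1 shows that $\cS$ is a branch of the zero set of a series
(\ref{series}) with $m\ge1$. We argue as in \cite{ps}. The function
\[
\tau^{-m}\psi(\tau s,-\tau^2/2)=\He_m(s)+O(\tau)
\]
is holomorphic for bounded $s$ and small $\tau$. The zeros $h_1,\dots,h_m$ of
$\He_m$ are real and simple, so they continue to holomorphic zeros $s_i(\tau)$.
By the preparation theorem, the curves $(x,t)=(\tau s_i(\tau),-\tau^2/2)$
exhaust the zeros of $\psi$ near the origin. If $h_i\ne0$, we can solve for
$\tau$ in terms of $x$, and (b) holds with $h=|h_i|$. If $h_i=0$, the symmetry
$(s,\tau)\mapsto(-s,-\tau)$ shows that $s_i$ is odd. Then $x$ is a holomorphic
function of $t$, and (a) holds.

{\it Existence.} Case (c) follows from Lemma 2. Case (a) is proved in
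\cite{jp}; it also follows from Lemma 1 and the Cauchy--Kowalevski theorem
with data $\psi=0$, $\psi_x=1$ on $\cS$.

In case (b) we must show that the formal solution of (\ref{dirichlet})
converges. Choose $r>0$ such that $W(\tau s,-\tau^2/2)$ is holomorphic near
$\{|\tau|\le r\}\times[-h,h]$. Then there is a finite $\kappa>0$ with
\[
\sum_{j\ge0}r^{j+2}\max_{[-h,h]}|W_j|\le\kappa.
\]
Put $p_n=r^n\|P_n\|$. By (\ref{rec}) and (\ref{resolvent}),
\[
p_n\le\frac{\kappa}{\delta_n}\,\max_{m\le k<n}p_k\qquad(n>m).
\]
Induction and Lemma 5 give
\begin{equation}
r^N\|P_N\|\le p_m\prod_{n=m+1}^N\max\{1,\kappa/\delta_n\}=e^{o(N)}.
\label{bound}
\end{equation}
Expansion in the Legendre polynomials of $[-h,h]$ shows that the coefficients
of $P_n$ are at most $C^n\|P_n\|$ in modulus, with $C$ depending only on $h$.
So the coefficients of weight $n$ in $\varphi(X,T)$ grow at most exponentially
in $n$, and $\varphi$ converges near the origin. Hence $\psi=e^g\varphi$ is a
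nonzero caloric germ that vanishes on $\cS$. By Lemma 1, $u=-2\psi_x/\psi$
blows up on $\cS$. By (\ref{ext}), it extends to all $x$.

{\it Uniqueness in case (b).} Let $\Phi$ be any polynomial (\ref{Phi}), with
top index $k$. Its part of lowest weight is $H_k(x,-t)$, so
\[
\Phi(x,\sigma(x))=H_k\bigl(1,1/(2h^2)\bigr)\,x^k+O(x^{k+1}).
\]
This is not identically zero, because $H_k$ has positive coefficients. So no
solution from Lemma 2 blows up on $\cS$, and we need only consider caloric
germs that vanish on $\cS$. Now
\[
H_n(x,\sigma(x))=\He_n(h)\,(x/h)^n+O(x^{n+1}).
\]
By (\ref{schur}), the first nonzero term of such a germ must be a multiple of
$H_m$. These germs therefore form a space of dimension one, and $u$ is unique.
\done

\medskip
Two extensions can be read off from this proof. First, no special property of
$W$ was used. So existence in case (b) also holds when a holomorphic forcing
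term $-2F_x(x,t)$ is added to the right side of (\ref{burgers}), since this
only adds $\rho^2F$ to $W$.

Second, the small divisors do not reduce the radius of convergence. Suppose
that $b$ and $T$ extend holomorphically to a domain $\Omega\ni0$, which $T$
maps conformally onto a disc $|T|<R$. Then the solution of (\ref{burgers}) is
meromorphic on $\C\times\Omega$. Indeed, (\ref{bound}) holds whenever
$r^2<2R$, and the Legendre expansion gives
$|P_n(0)|+|P_n'(0)|\le Cn^3\|P_n\|$. Thus the Cauchy data of $\psi$ on
$x=b(t)$ are holomorphic in $\Omega$. The Cauchy--Kowalevski theorem and
(\ref{ext}) then extend $\psi$ to $\C\times\Omega$.

\subsection{Proof of Lemma 1}
\noindent{\bf Proof:} For $u=-2\psi_x/\psi$ we have the identity
\begin{equation}
u_t+uu_x-u_{xx}=-2\,\partial_x\Bigl(\frac{\psi_t-\psi_{xx}}{\psi}\Bigr).
\label{ch}
\end{equation}
So a nonzero caloric germ gives a solution. Since $\psi(x,0)\not\equiv0$, the
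line $t=0$ is not a branch of $\{\psi=0\}$, and $\psi_x/\psi$ has a pole on
every branch.

Conversely, let $u$ be a solution that does not blow up on $\{t=0\}$. Its polar
set is the zero set of a reduced Weierstrass polynomial $p$ in $x$, possibly
$p=1$. For small $t\ne0$ the roots $x=\xi(t)$ of $p$ are simple. Suppose that
$u$ has a pole of order $k$ along one of them. Then $uu_x$ has order $2k+1$,
$u_{xx}$ has order $k+2$, and $u_t$ has order at most $k+1$. Hence $k=1$, and
comparison of leading terms shows that the residue is $-2$. Thus
$v=u+2p_x/p$ has no polar curve, and so it is holomorphic.

Put $\psi=p\exp(-\frac12\int_0^xv\,dx)$, so that $u=-2\psi_x/\psi$. By
(\ref{ch}), $(\psi_t-\psi_{xx})/\psi$ is a function $f(t)$. Evaluating it at a
point $x_0$ with $p(x_0,0)\ne0$ shows that $f$ is holomorphic at $0$. Then
$\psi\exp(-\int_0^tf\,dt)$ is the required caloric germ. \done

\subsection{Proof of Lemma 2}
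\noindent{\bf Proof:} Let $u$ have a pole of order $k\ge1$ along $t=0$. The
asserted form of $u$ is invariant under translations in $x$. So we may move to
a generic point of the line and assume that
\[
u=\sum_{j\ge-k}u_j(x)t^j\quad\text{on }\mathcal O\times\mathcal D^*,
\qquad u_{-k}(0)\ne0,
\]
where $\mathcal O$ and $\mathcal D$ are discs about $0$,
$\mathcal D^*=\mathcal D\setminus\{0\}$, and the $u_j$ are holomorphic.

The form $-\frac12u\,dx+(\frac14u^2-\frac12u_x)\,dt$ is closed, and the
exponential $\psi$ of its primitive solves the heat equation. We have
$\psi=t^\mu\chi$, where $\mu$ is a constant and $\log\chi$ is a Laurent series
in $t$ with finite principal part. By (\ref{ext}), $\chi$ extends
holomorphically to $\C\times\mathcal D^*$.

{\it The case $k=1$.} The terms in $t^{-2}$ of (\ref{burgers}) give
$u_{-1}=x-a$. With $X=x-a$ it follows that $\chi=e^{-X^2/(4t)}\Phi$, where
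$\Phi$ is holomorphic and nonzero on $\mathcal O\times\mathcal D$. The Laurent
coefficients of $\Phi$ in $t$ are entire in $x$, and those of negative index
vanish on $\mathcal O$. So $\Phi$ is holomorphic on $\C\times\mathcal D$. With
$m=-\mu-\frac12$, the heat equation for $\psi$ is equivalent to
\begin{equation}
t\Phi_t+X\Phi_X-m\Phi=t\Phi_{XX}. \label{appell}
\end{equation}
Each weighted homogeneous part of the Taylor series of $\Phi$ in $(X,t)$
satisfies (\ref{appell}). If $X^jt^l$ is the monomial with the lowest power of
$t$ in a nonzero part, then (\ref{appell}) forces $j+l=m$. Thus $m$ is a
nonnegative integer, only the weights $2m-j$ with $0\le j\le m$ occur, and the
solutions of each weight form a space of dimension at most one. Substitution
shows that $t^{m-j}H_j(X,-t)$ is a solution of weight $2m-j$. Since $\Phi$ does
not vanish identically on $t=0$, it is a constant multiple of a polynomial
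(\ref{Phi}) in $(X,t)$. Conversely, each such polynomial satisfies
(\ref{appell}), and so gives a solution that blows up on $\{t=0\}$.

{\it The case $k\ge2$.} We show that this cannot occur. The terms in $t^{-2k}$
show that $u_{-k}$ is a constant $a\ne0$. For $j>-k$, the terms in $t^{j-k}$
give
\[
au_j'=u_{j-k}''-(j-k+1)u_{j-k+1}-\sum_{\substack{i+l=j-k\\ i,l>-k}}u_iu_l',
\]
where $u_i=0$ for $i<-k$. By induction, $u_j$ is a polynomial of degree at
most $(j+k)/(k-1)$. Hence $t^ku$ is a power series
$G(\eta,t)=\sum_{j\ge0}G_j(\eta)t^j$ in $t$ and $\eta=xt^{k-1}$. This series
converges, since its coefficients are those of $t^ku$ after a linear change of
indices. It satisfies
\begin{equation}
\bigl(G+(k-1)\eta\bigr)G_\eta-kG+tG_t=t^{2k-1}G_{\eta\eta},\qquad G(0,0)=a.
\label{G}
\end{equation}
At $t=0$ this is an ordinary differential equation for $G_0$. Its solution is
given parametrically, for $v$ near $1$, by
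\[
G_0=av^k,\qquad \eta=av^{k-1}(v-1).
\]
For $j\ge1$, (\ref{G}) gives a linear first order equation for $G_j$ in terms
of the earlier $G_i$. Its leading coefficient is
$G_0+(k-1)\eta=v\,d\eta/dv$. So every $G_j$ continues analytically along each
path in the $v$-plane that avoids $0$ and $1-1/k$. A generic $\eta$ has $k\ge2$
preimages $v$, and they give different values of $G_0$ because
$v=G_0/(G_0-\eta)$. Thus $G_0$ is multivalued.

On the other hand, $\Xi(\eta,t)=\chi(\eta t^{1-k},t)/\chi(0,t)$ is holomorphic
and single-valued on $\C\times\mathcal D^*$. For small $\eta$ and $t$ it equals
$\exp(-\frac12t^{1-2k}\int_0^\eta G\,d\eta)$. Put
\[
E=\frac12\sum_{j=0}^{2k-2}t^{j+1-2k}\int_0^\eta G_j\,d\eta.
\]
The Laurent series of $\Xi e^E$ in $t$ has no negative powers, and its
constant term is not identically zero. Both properties persist under
continuation in $\eta$ along the paths above. If $E_1$ and $E_2$ are two
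continuations of $E$ to the same generic point, then $e^{E_1-E_2}$ is therefore
bounded as $t\to0$. Since $E_1-E_2$ is a polynomial in $1/t$ without constant
term, it vanishes. So $G_0$ is single-valued, a contradiction. \done

\subsection{Proof of Lemma 3}
\noindent{\bf Proof:} We first show that $Q,\Theta Q,\dots,\Theta^dQ$ are
linearly independent over $\C(z)$. Put
\[
A=yV-(\theta y)U,\qquad B=U/y,\qquad \omega=z+1-c.
\]
Then $\Theta A=\omega A$ and $\Theta B=A/y^2$. The forms $A^{d-j}B^j$,
$0\le j\le d$, are a basis of the forms of degree $d$ over $\C(z)$. The
coefficient of $B^d$ in $Q$ is $R=Q(z,y,\theta y)$.

The zeros of $y$ are nonzero, and they are simple by (\ref{kummer}). So $y$ and
$\theta y$ are coprime. If $R$ were zero, Gauss's lemma would show that $A$
divides $Q$ in $\C[z,U,V]$. This is impossible, since $A$ has degree $\nu\ge K$
in $z$. Hence $Q$ has degree $d$ in $B$.

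Let $\mathcal E$ be the span over $\C(z)$ of all the $\Theta^lQ$, $l\ge0$. It is
stable under $\Theta$. Suppose it contains a form of degree $j\ge1$ in $B$, say
\[
F=A^{d-j}B^j+f(z)A^{d-j+1}B^{j-1}+\cdots.
\]
Then $\Theta F-(d-j)\omega F$ lies in $\mathcal E$ and has degree at most $j-1$
in $B$. Its coefficient of $A^{d-j+1}B^{j-1}$ is
\begin{equation}
\theta f+\omega f+j/y^2. \label{coef}
\end{equation}
Assume that (\ref{coef}) vanishes. Then $f\ne0$. Moreover $f$ has no pole at
$0$, because $1-c$ is not an integer. Any other pole of $f$ must be simple and
lie at a zero of $y$. So $fy$ is a nonzero polynomial, and the degree of $f$ at
infinity is at least $-\nu$. Then $\theta f+\omega f$ has degree at least
$1-\nu$, whereas $j/y^2$ has degree $-2\nu$. This is a contradiction.

Thus $\mathcal E$ contains forms of every degree $0,\dots,d$ in $B$, and has
dimension $d+1$. Once some $\Theta^lQ$ lies in the span of its predecessors, so
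do all later ones. The claimed independence follows.

Now write $\Theta^lQ=\sum_jQ_{lj}(z)U^{d-j}V^j$, where $\deg Q_{lj}<K+l$. The
determinant $\Delta=\det(Q_{lj})_{0\le l,j\le d}$ is a nonzero polynomial of
degree at most $(d+1)K+d^2$. For any solution $w$ of (\ref{kummer}), the
function $R_w=Q(z,w,\theta w)$ satisfies
\[
\sum_{j=0}^dQ_{lj}\,w^{d-j}(\theta w)^j=\theta^lR_w\qquad(0\le l\le d).
\]
By Cramer's rule, $\Delta w^d$ and $\Delta(\theta w)^d$ are combinations of
$R_w,\dots,\theta^dR_w$ with polynomial coefficients. Taking $w=y$, we get
$\mathrm{ord}_0\Delta\ge M$. Next take the local solution with $w(\zeta)=0$
and $\theta w(\zeta)=1$. We get
\[
\mathrm{ord}_\zeta R_w\le\mathrm{ord}_\zeta\Delta+d\le\deg\Delta-M+d
\le(d+1)(K+d)-M.
\]
For $l=\mathrm{ord}_\zeta R_w$ we have
$(\Theta^lQ)(\zeta,0,1)=\theta^lR_w(\zeta)\ne0$. \done

\subsection{Proof of Lemma 4}
\noindent{\bf Proof:} All constants in this proof depend only on $h$. We write
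$|Q|$ for the sum of the moduli of the coefficients of a polynomial $Q$. Put
$\zeta=h^2/2$ and
\[
d=32D^2-1,\quad K=\lceil\nu^{1-\gamma}\rceil,\quad N=(d+1)K,\quad M=N-8DK.
\]
Then $\gamma N=K$ and $\nu/N\le\nu^\gamma$. We take $n$ large, so that
$N\le\nu$. Any fixed power of $\nu$ is $e^{O(K)}$.

{\it Step 1: the auxiliary polynomial.} We seek a nonzero polynomial
\[
Q=\sum_{i=0}^{K-1}\sum_{j=0}^dq_{ij}\,z^iU^{d-j}V^j,\qquad q_{ij}\in\mathbb Z,
\]
such that $R=Q(z,y,\theta y)$ satisfies $R^{(k)}(0)=0$ for $0\le k<M$. These
are $M$ linear equations in $N$ unknowns. We have
\[
y^{(k)}(0)=(-1)^k\binom{\nu}{k}\frac{4^k}{(2k+1)^{\varepsilon}\binom{2k}{k}},
\qquad(\theta y)^{(k)}(0)=k\,y^{(k)}(0).
\]
The reciprocal of $(2k+1)\binom{2k}{k}$ is $\int_0^1v^k(1-v)^k\,dv$. Hence
$\Lambda=\mathrm{lcm}(1,\dots,2N)$ is a common denominator of these
derivatives for $k<N$. By Chebyshev's estimate, $\Lambda=e^{O(K)}$. Both
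derivatives are bounded in modulus by
\[
\frac{(4\nu)^k}{k!}\le e^N\Bigl(\frac{4\nu}{N}\Bigr)^k\le e^N(4\nu^\gamma)^k.
\]
By Leibniz's rule, for $k<M$ the $k$th derivative of $z^iy^{d-j}(\theta y)^j$ at
$0$ has denominator dividing $\Lambda^d$, and modulus at most
\[
N^Ke^{dN}(4d\nu^\gamma)^N\le\nu^{2K}e^{O(K)}.
\]
So the equations can be written with integer coefficients bounded by a number
$A=\nu^{2K}e^{O(K)}$. Siegel's lemma \cite[Lemma 2.9.1]{bg} provides a nonzero
integer solution with $|q_{ij}|\le(NA)^{M/(N-M)}$. Since $M/(N-M)<4D$,
\[
|Q|\le\nu^{8DK}e^{O(K)}.
\]

{\it Step 2: a nonzero algebraic number.} By Lemma 3, there is an integer
$l\le8DK+d(d+1)$ such that the polynomial $P=(2\Theta)^lQ$ satisfies
$P(\zeta,0,1)\ne0$. This polynomial has integer coefficients, is homogeneous of
degree $d$ in $(U,V)$, and has degree $O(K)$ in $z$. Each of the $l$
applications of $2\Theta$ multiplies $|\cdot|$ by at most $O(\nu)$. Hence
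\begin{equation}
|P|\le\nu^{16DK}e^{O(K)}. \label{length}
\end{equation}
The number $P(\zeta,0,1)$ lies in $\Q(\zeta)$, which has degree $D$. It has a
denominator of size $e^{O(K)}$, and its conjugates are bounded by
$\nu^{16DK}e^{O(K)}$. Taking its norm, we find
\begin{equation}
|P(\zeta,0,1)|\ge\nu^{-16D(D-1)K}e^{-O(K)}. \label{lower}
\end{equation}

{\it Step 3: an upper bound.} Let $r=\nu^{1-2\gamma}$, so that
$\sqrt{\nu r}\le K$. On the circle $|z|=r$,
\[
\max\{|y|,|\theta y|\}\le\sum_{k\ge0}\frac{(8\nu r)^k}{(2k)!}\le e^{3K},
\]
and so $|R|\le|Q|\,r^Ke^{O(K)}$ there. Since $R=O(z^M)$, Schwarz's lemma gives
\[
|R(z)|\le|Q|\,r^{K-M}e^{O(K)}\le|Q|\,\nu^{3K-M}e^{O(K)}\qquad(|z|\le e\zeta).
\]
Here we used $2\gamma(M-K)\le2K$. Apply Cauchy's estimate to
$v\mapsto R(\zeta e^v)$ on $|v|=1$, and use $l!\le\nu^{8DK}e^{O(K)}$. This
yields
\begin{equation}
|P(\zeta,y(\zeta),\theta y(\zeta))|=2^l\,|\theta^lR(\zeta)|
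\le\nu^{-(32D^2-24D-3)K}e^{O(K)}. \label{upper}
\end{equation}

{\it Step 4: comparison.} We may assume that $|Y_n(h)|\le1/n$, since otherwise
there is nothing to prove. Then (\ref{energy}) gives $|Y_n'(h)|\ge1/2$. From
\[
hY_n'(h)=\varepsilon Y_n(h)+2h^\varepsilon\,\theta y(\zeta)
\]
we see that $|\theta y(\zeta)|$ is bounded below by a positive constant. So
$\eta=y(\zeta)/\theta y(\zeta)$ satisfies $|\eta|\le C|Y_n(h)|\le1$. By
homogeneity, the bound (\ref{upper}) also holds for $|P(\zeta,\eta,1)|$. Since
\[
(32D^2-24D-3)-16D(D-1)=16D^2-8D-3\ge5,
\]
comparison with (\ref{lower}) shows that
$|P(\zeta,\eta,1)|\le\frac12|P(\zeta,0,1)|$ for large $n$. By (\ref{length}),
\[
\tfrac12|P(\zeta,0,1)|\le|P(\zeta,\eta,1)-P(\zeta,0,1)|
\le|\eta|\,\nu^{16DK}e^{O(K)}.
\]
Using (\ref{lower}) again, we obtain $|\eta|\ge\nu^{-16D^2K}e^{-O(K)}$. This
proves the lemma. \done

\subsection{Proof of Lemma 5}
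\noindent{\bf Proof:} {\it Step 1: a bound for each divisor.} Let $n\ge2$, and
let $\lambda$ be an eigenvalue with $|\lambda-n|\le1$ whose eigenfunction $Y$
has the parity of $n$. Normalize $Y$ to have the same data at $0$ as $Y_n$.
Green's identity gives
\[
e^{-h^2/2}\,Y_n(h)Y'(h)=(n-\lambda)\int_0^hY_nY\,e^{-s^2/2}\,ds.
\]
By (\ref{energy}), $|Y'(h)|\ge1$, and $|Y|,|Y_n|\le e^{h^2/2}$ on $[0,h]$.
Hence $|Y_n(h)|\le C|n-\lambda|$. Since $h$ is algebraic, Lemma 4 applies. As
all $\delta_n$ with $n>m$ are positive, we can enlarge its constant to get
\begin{equation}
\log(1/\delta_n)\le Cn^{1-\gamma}\log n\qquad(n>m). \label{each}
\end{equation}

{\it Step 2: eigenvalue asymptotics.} This is the classical Liouville--Green
calculation. Conjugation by $e^{s^2/4}$ turns $\mathcal L$ into
$-\partial_s^2+q$, where $q=s^2/4-1/2$. For large $k$, put
\[
p(s)=\mu-\frac{q}{2\mu}+\frac{q''-q^2}{8\mu^3},
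\]
and choose $\mu\sim k\pi/(2h)$ so that $\int_{-h}^hp\,ds=k\pi$. The function
$f=p^{-1/2}\sin\int_{-h}^sp$ vanishes at $\pm h$ and has $k-1$ zeros in between.
It satisfies
\[
-f''=\Bigl(p^2+\frac{p''}{2p}-\frac{3p'^2}{4p^2}\Bigr)f
=\bigl(\mu^2-q+O(\mu^{-4})\bigr)f.
\]
So $\mu^2$ is the $k$th Dirichlet eigenvalue of a potential that differs from
$q$ by $O(k^{-4})$ uniformly. By the min--max principle,
$\lambda_k=\mu^2+O(k^{-4})$.

Let $\langle\cdot\rangle$ denote the mean over $[-h,h]$, and put
$\alpha=\pi^2/(4h^2)$. Then
\[
\alpha k^2=\langle p\rangle^2=\mu^2-\langle q\rangle
+\frac{\langle q\rangle^2-\langle q^2\rangle+\langle q''\rangle}{4\mu^2}
+O(\mu^{-4}).
\]
Since $\langle q^2\rangle-\langle q\rangle^2=h^4/180$ and $q''=1/2$, we obtain
\begin{equation}
\lambda_k=\alpha k^2+\langle q\rangle+\frac{\beta}{k^2}+O(k^{-4}),\qquad
\beta=\frac{h^4-90}{720\,\alpha}. \label{asym}
\end{equation}
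Every conjugate of $h$ is a zero of $\He_m$, and is therefore real. The
polynomial $s^4-90$ is irreducible and has nonreal roots. Hence $\beta\ne0$.

{\it Step 3: very small divisors are rare.} Call $k$ {\it exceptional} if
$\lambda_k$ is within $k^{-4}$ of an integer. Let $0<\eta\le1$, and let $L$ be
a positive integer. Suppose that $k_1<k_2<k_3$ are exceptional, lie in an
interval $[K,(1+\eta)K]$ with $K\ge1$, and differ from one another by at least
$L$. Let $n_i$ be the corresponding integers, and put $a_i=k_i^2$. Consider the
two $3\times3$ determinants, with rows indexed by $i$,
\[
J=\det(1,\,a_i,\,n_i),\qquad
I=\det(1,\,a_i,\,a_i^{-1})=\frac{(a_2-a_1)(a_3-a_2)(a_3-a_1)}{a_1a_2a_3}.
\]
The first is an integer. The second satisfies
\[
\tfrac1{16}(a_3-a_1)L^2K^{-4}\le I\le27\eta^3.
\]
By (\ref{asym}),
\[
J=\beta I+O\bigl((a_3-a_1)K^{-4}\bigr)=\bigl(\beta+O(L^{-2})\bigr)I,
\]
with implied constants depending only on $h$. Fix $L$ large and $\eta$ small,
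in terms of $h$ alone. Then $0<|J|<1$, which is impossible. So each interval
$[K,(1+\eta)K]$ contains at most $2L$ exceptional indices. Consequently the
number of exceptional $k\le K$ is $O(\log K)$.

{\it Step 4: summation.} Suppose that $m<n\le N$ and $\delta_n<\kappa$. Then
$\delta_n=|n-\lambda_k|$ for some $k$, and $k=O(\sqrt N)$ by (\ref{asym}). Each
$k$ arises from at most $2\kappa+1$ values of $n$. If $k$ is not exceptional,
then $\log(\kappa/\delta_n)=O(\log N)$. For the $O(\log N)$ exceptional indices
we use (\ref{each}). Altogether,
\[
\sum_{n=m+1}^N\log\max\{1,\kappa/\delta_n\}
=O\bigl(\sqrt N\log N\bigr)+O\bigl(N^{1-\gamma}\log^2N\bigr)=o(N),
\]
as required. \done

\end{document}
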